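\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\let\phi\varphi
\let\theta\vartheta
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\close}[1]{\overline{#1}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}

\title{A short proof of the uniform exit law\\
 for reflected Brownian motion in a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Let a Brownian motion start at the top of a triangle, and reflect it on each
 of the two adjacent sides at the angle which that side makes with the base.
 Kager proved, by approximation with specially designed random walks, that the
 process reaches the base at a uniformly distributed point. We give a short
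 proof in the continuum that treats all triangles at once. If a harmonic
 function vanishes on the two reflecting sides, then its horizontal derivative
 satisfies the oblique boundary condition of the process and vanishes at the
 top. The theorem follows by optional stopping. We also show that no other
 pair of reflection angles gives a uniform exit point.
\end{abstract}

\section{Introduction and overview}
\label{sec:introduction}

\subsection{Motivation}
\label{ssec:motivation}

Varadhan and Williams~\cite{vw} constructed Brownian motion in a wedge with a
constant direction of reflection on each side. One of these processes crosses
an equilateral triangle from a corner to a uniformly distributed point of the
opposite side. Lawler, Schramm and Werner~\cite{lsw} used this fact to identify
its hull with that of SLE$_6$; see also~\cite[Chapter~5]{werner}.
Dub\'edat~\cite{dubedat} found the reflection angles that give a uniform exit
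point in an isosceles triangle, and Kager~\cite{kager} did the same for every
triangle. Through conformal invariance and locality, Kager's theorem yields
explicit laws for the hulls of these processes~\cite{kager,kn}.

The proofs in~\cite{lsw,dubedat,kager} construct a reflected random walk that
is exactly uniform on the rows of a lattice, and then pass to the scaling
limit. Dub\'edat remarks that the underlying intertwining relation does not
seem obvious directly in the continuum~\cite[Section~3]{dubedat}. For general
triangles, the only earlier proof we know of is Kager's. It requires a lattice
fitted to the two angles, a system of transition probabilities for a layer of
boundary vertices, an estimate of the time spent in that layer, and an
invariance principle.

The purpose of this paper is to replace these steps by one differentiation. We
solve the ordinary Dirichlet problem in the triangle, with boundary
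values~$\phi$ on the base and zero on the other sides, and differentiate the
solution in the direction of the base. The derivative gives a martingale for
the reflected process. It equals~$\phi'$ on the base, and it is zero at the top
because the angle there is less than~$\pi$. So the exit point~$X$ satisfies
$\Exp[\phi'(X)]=0$ for a large class of functions~$\phi$ vanishing at both ends
of the base, and this characterizes the uniform distribution. The tools are
It\^o's formula, the Poisson integral and the Schwarz reflection principle.

Several ingredients have precedents. In one dimension, differentiation
exchanges Dirichlet and Neumann conditions. This underlies the classical
duality between absorbed and reflected processes~\cite{siegmund}, which
Warren~\cite{warren} used to obtain intertwining relations, and our
Lemma~\ref{lem:oblique} is a planar, oblique counterpart. It is also classical
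to read an oblique boundary condition as a condition on the argument of a
holomorphic derivative, see Trefethen and Williams~\cite{tw}. The doubling of
angles in Equation~(\ref{equ:squares}) below is visible in~\cite{dubedat,kager}.
Finally, the function $\Im(1/(z-w))$, and its use to keep the process away from
the corner~$w$, are a special case of an argument of Varadhan and
Williams~\cite{vw}.

\subsection{Notations and overview}
\label{ssec:notations}

Fix $\alpha,\beta\in(0,\pi)$ with $\nu:=\pi-\alpha-\beta>0$. Let $T$ be the
open triangle in the upper half-plane with corners $0$, $1$ and~$w$, and with
interior angles $\alpha$, $\beta$ and~$\nu$ at these corners. The unit vectors
pointing from~$w$ towards $0$ and~$1$ are
\[ d_L:=e^{\im(\alpha-\pi)} \qquad\text{and}\qquad d_R:=e^{-\im\beta}. \]
They span the closed wedge $W:=\{w+sd_L+td_R:s,t\geq0\}$. We write $z=x+\im y$,
so that $\partial_x$ is the derivative parallel to the base~$[0,1]$.

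Following~\cite{kager}, we denote by RBM$_{\theta_L,\theta_R}$ the Brownian
motion in~$W$ reflected on the left and right sides in the directions
$v_L:=e^{\im\theta_L}d_L$ and $v_R:=e^{-\im\theta_R}d_R$, where
$\theta_L,\theta_R\in(0,\pi)$. For $\theta_L=\alpha$ and $\theta_R=\beta$ these
directions are
\begin{equation}
 v_L=-d_L^{\,2} \qquad\text{and}\qquad v_R=d_R^{\,2}.
 \label{equ:squares}
\end{equation}
An RBM$_{\alpha,\beta}$ started from~$w$ is a $W$-valued process of the form
\begin{equation}
 Z_t=w+B_t+v_LY^L_t+v_RY^R_t .
 \label{equ:rbm}
\end{equation}
Here $(B_t)$ is a standard complex Brownian motion in some filtration,
$(Y^L_t)$ and $(Y^R_t)$ are adapted, continuous and nondecreasing, and all
three start from~$0$. The process $Y^L$ increases only when $Z$ is on the left
side of~$W$, and $Y^R$ only when $Z$ is on the right side. This is the
description used in \cite[Section~4.4]{kager} and \cite[Section~3]{kn}. It
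agrees with the definition by a submartingale problem in~\cite{vw}:
Williams~\cite{williams} proved that the solution of that problem has the
form~(\ref{equ:rbm}) whenever $(\theta_L+\theta_R-\pi)/\nu<1$, and in our case
this ratio is~$-1$. The RBM in the triangle~$T$ is the same process, stopped
when it reaches the base.

\begin{theorem}[Kager {\cite[Theorem~1]{kager}}]
 \label{the:main}
 For any $\alpha,\beta\in(0,\pi)$ with $\alpha+\beta<\pi$, an
 RBM$_{\alpha,\beta}$ $(Z_t)$ started from~$w$ first hits $[0,1]$ at an almost
 surely finite time~$\tau$, and the exit point $X:=Z_\tau$ is uniformly
 distributed on~$[0,1]$.
\end{theorem}

Section~\ref{sec:triangle} contains the whole proof, which uses nothing about
the process beyond~(\ref{equ:rbm}). The introduction of~\cite{kager} also
asserts that $(\alpha,\beta)$ is the only pair of reflection angles with this
property. We prove that complement separately in Section~\ref{sec:uniqueness}.

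\section{RBM in an arbitrary triangle}
\label{sec:triangle}

In this section $(Z_t)$ is an RBM$_{\alpha,\beta}$ started from~$w$. We first
show that certain horizontal derivatives satisfy its boundary condition, then
apply optional stopping to them, and finally prescribe their values on the
base.

\subsection{The boundary condition}
\label{ssec:boundary}

Let $T^*:=\close{T}\setminus([0,1]\cup\{w\})$ be the triangle together with its
open left and right sides. We call a real function \emph{admissible} if it is
harmonic in a neighbourhood of~$T^*$ and constant on each of these two open
sides.

\begin{lemma}
 \label{lem:oblique}
 If $h$ is admissible, then the derivative of $\partial_xh$ in the
 direction~$v_L$ vanishes on the open left side, and its derivative in the
 direction~$v_R$ vanishes on the open right side.
\end{lemma}

\begin{proof}
 Let $z$ lie on the open side with direction $d\in\{d_L,d_R\}$. Near~$z$ write
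 $h=\Im H$ with $H$ holomorphic, so that $\partial_xh=\Im H'$. Differentiating
 the constant function $t\mapsto h(z+td)$ twice gives $\Im\big(d^2H''(z)\big)=0$.
 The left-hand side is the derivative of $\Im H'$ in the direction~$d^2$, which
 by~(\ref{equ:squares}) is the direction of reflection up to sign.
\end{proof}

\subsection{Optional stopping}
\label{ssec:stopping}

We first note that $\tau<\infty$ almost surely. Any two vectors lie in a closed
half-plane, so there is a unit vector~$n$ whose scalar products with $v_L$
and~$v_R$ are nonnegative. Then $n\cdot(Z_t-w)\geq n\cdot B_t$
by~(\ref{equ:rbm}). Hence $(Z_t)$ is unbounded, and it must cross the base.

\begin{lemma}
 \label{lem:stopping}
 Suppose that $h$ is admissible and that $\partial_xh$ extends from~$T$ to a
 continuous function~$f$ on~$\close{T}$. Then $\Exp[f(X)]=f(w)$.
\end{lemma}

\begin{proof}
 We stop the process away from the top and the base, where $f$ need not be
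 smooth. Call $D(z):=\Im(w-z)$ the depth of~$z$, and let $b:=\Im w$ be the
 depth of the base. With $c:=\min(\sin\alpha,\sin\beta)>0$ we have
 \begin{equation}
  c\,|z-w|\leq D(z)\leq|z-w| \qquad\text{for }z\in W.
  \label{equ:depth}
 \end{equation}
 Let $\tau_r$ be the first time at which $Z$ has depth~$r$, so that
 $\tau_b=\tau$. For $0<\delta<r<b-\delta$, let $\sigma$ be the first time
 after~$\tau_r$ at which the depth is $\delta$ or $b-\delta$. Between $\tau_r$
 and~$\sigma$ the process stays in a fixed compact subset of~$T^*$. For any
 admissible~$g$, apply It\^o's formula to $\partial_xg(Z_t)$ on this time
 interval. The $\dif t$ term vanishes because $\partial_xg$ is harmonic, and
 the $\dif Y^L$ and $\dif Y^R$ terms vanish by Lemma~\ref{lem:oblique}. We are
 left with a bounded martingale, and so
 \begin{equation}
  \Exp[\partial_xg(Z_\sigma)]=\Exp[\partial_xg(Z_{\tau_r})].
  \label{equ:stopping}
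 \end{equation}

 First take the admissible function $g(z)=\arg(z-w)$. Its derivative
 $\partial_xg(z)=\Im(1/(z-w))=D(z)/|z-w|^2$ lies between $c^2/D(z)$
 and~$1/D(z)$, so (\ref{equ:stopping}) gives
 \[ \Prob[D(Z_\sigma)=\delta]\leq\frac{\delta}{c^2r}. \]
 Outside this event, $\sigma=\tau_{b-\delta}$. Taking $g=h$
 in~(\ref{equ:stopping}) therefore gives
 \[
  \big|\Exp[f(Z_{\tau_{b-\delta}})]-\Exp[f(Z_{\tau_r})]\big|
   \leq\frac{2\delta}{c^2r}\,\max_{\close{T}}|f|.
 \]
 As $\delta\downarrow0$ we have $\tau_{b-\delta}\uparrow\tau$, and bounded
 convergence yields $\Exp[f(X)]=\Exp[f(Z_{\tau_r})]$. Since
 $|Z_{\tau_r}-w|\leq r/c$ by~(\ref{equ:depth}), the right-hand side tends
 to~$f(w)$ as $r\downarrow0$.
\end{proof}

\subsection{Identification of the exit distribution}
\label{ssec:exit}

The admissible functions that we need come from the ordinary Dirichlet problem.
We state their boundary behaviour, deduce the theorem, and then prove the
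statement.

\begin{lemma}
 \label{lem:dirichlet}
 Let $\phi\in C^1[0,1]$ satisfy $\phi(0)=\phi(1)=0$, and suppose that $\phi'$
 is constant near each endpoint. Let $h$ be the function that is harmonic
 in~$T$, continuous on~$\close{T}$, equal to~$\phi$ on the base and zero on the
 other two sides. Then $h$ extends to an admissible function, and $\partial_xh$
 extends continuously from $T$ to~$\close{T}$, with the values $\phi'$ on
 $[0,1]$ and $0$ at~$w$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{the:main}]
 Let $\psi$ be continuous on $[0,1]$ and constant near each endpoint, and put
 $\phi(x):=\int_0^x\psi(s)\,\dif s-x\int_0^1\psi(s)\,\dif s$. By Lemmas
 \ref{lem:stopping} and~\ref{lem:dirichlet},
 \[ \Exp[\psi(X)]-\int_0^1\psi(s)\,\dif s=\Exp[\phi'(X)]=0. \]
 Such functions~$\psi$ are dense in $C[0,1]$, so $X$ is uniform on~$[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dirichlet}]
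 By Schwarz reflection, $h$ extends harmonically across the open left and right
 sides, so it is admissible. It remains to find the limit of $\partial_xh$ at
 each point of $(0,1)$ and at each corner.

 Extend $\phi$ to a compactly supported $C^1$ function on~$\R$, and let $P$ be
 its Poisson integral in the upper half-plane. Then $\partial_xP$ is the
 Poisson integral of~$\phi'$, so it is continuous up to~$\R$ with boundary
 values~$\phi'$. The difference $h-P$ vanishes on~$(0,1)$. By reflection it is
 smooth across $(0,1)$, and $\partial_x(h-P)=0$ there. Hence $\partial_xh$
 tends to $\phi'(x)$ at each $x\in(0,1)$.

 Now let $a$ be a corner, with interior angle $\gamma<\pi$. Near~$a$ the
 boundary values of~$h$ are affine on each of the two edges and agree at~$a$.
 As the edges are not parallel, these values are the restriction of a single
 real affine function~$\ell$ on the plane. The map $\zeta=(z-a)^{\pi/\gamma}$
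 takes a small sector of~$T$ at~$a$ onto a half-disc. As a function of~$\zeta$,
 $h-\ell$ is harmonic in this half-disc and vanishes on its diameter, so by
 reflection its gradient is bounded near $\zeta=0$. The chain rule now gives
 \[
  |\nabla(h-\ell)(z)|=O\big(|z-a|^{\pi/\gamma-1}\big)\longrightarrow0
  \qquad\text{as }z\to a.
 \]
 Thus $\partial_xh$ tends to the constant $\partial_x\ell$ at~$a$. This
 constant is $\phi'(a)$ if $a\in\{0,1\}$. If $a=w$, then $\ell=0$ and the
 constant is zero.
\end{proof}

\section{Uniqueness of the reflection angles}
\label{sec:uniqueness}

In this section the angles $\theta_L,\theta_R\in(0,\pi)$ are arbitrary. The RBM
then need not have the form~(\ref{equ:rbm}), so we use the following part of
its definition in~\cite{vw}. Suppose that $F\in C^2_b(W)$ is constant near~$w$
and has nonnegative derivatives in the directions of reflection on the two
sides. Then
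\begin{equation}
 F(Z_t)-\frac12\int_0^t\Delta F(Z_s)\,\dif s
 \label{equ:submartingale}
\end{equation}
is a submartingale. If both derivatives vanish, we say that $F$ satisfies the
\emph{boundary conditions}. In that case the definition applies to~$\pm F$, and
(\ref{equ:submartingale}) is a martingale.

\begin{proposition}
 \label{pro:uniqueness}
 Suppose that an RBM$_{\theta_L,\theta_R}$ started from~$w$ hits $[0,1]$ almost
 surely, and that the first hitting point~$X$ is uniform. Then
 $\theta_L=\alpha$ and $\theta_R=\beta$.
\end{proposition}

\begin{proof}
 Use polar coordinates $z=w+d_L\,re^{\im\omega}$ with $0\leq\omega\leq\nu$. The
 derivatives in the directions of reflection are
 $\cos\theta_L\,\partial_r+r^{-1}\sin\theta_L\,\partial_\omega$ at $\omega=0$,
 and $\cos\theta_R\,\partial_r-r^{-1}\sin\theta_R\,\partial_\omega$ at
 $\omega=\nu$. Hence for $k\in\{2,3\}$ the harmonic function
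 \[
  g:=r^p\sin(p\omega-\theta_L),\qquad
  p:=\frac{\theta_L+\theta_R+k\pi}{\nu}>2,
 \]
 satisfies the boundary conditions.

 We claim that $\Exp[g(X)]=0$. Choose a smooth positive function~$q$
 on~$[0,\nu]$ with $q'(0)=-q(0)\cot\theta_L$ and $q'(\nu)=q(\nu)\cot\theta_R$,
 so that $N:=r\,q(\omega)$ satisfies the boundary conditions. Let $\chi$ be
 smooth, equal to~$0$ on $(-\infty,1]$ and to~$1$ on~$[2,\infty)$. Then
 $F_\epsilon:=g\,[\chi(N/\epsilon)-\chi(\epsilon N)]$ satisfies the boundary
 conditions and has compact support in $W\setminus\{w\}$. As
 $\epsilon\downarrow0$ we have $F_\epsilon\to g$ and
 $\Delta F_\epsilon=O(\epsilon^{p-2})$, both uniformly on~$\close{T}$. Stopping
 the martingale~(\ref{equ:submartingale}) for~$F_\epsilon$ at the hitting
 time~$\tau$ of the base and letting $\epsilon\downarrow0$, we get
 $\Exp[g(Z_{t\wedge\tau})]=0$. The claim follows as $t\to\infty$.

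 Since $X$ is uniform, the claim says that $\int_0^1g(x)\,\dif x=0$. Now
 \[
  g=\partial_xG\qquad\text{for}\qquad
  G:=-\frac{r^{p+1}}{p+1}\sin\big((p+1)\omega+\alpha-\theta_L\big),
 \]
 so $G$ takes the same value at the corners $0$ and~$1$. That is,
 \[
  |w|^{p+1}\sin(\theta_L-\alpha)=(-1)^k\,|w-1|^{p+1}\sin(\theta_R-\beta).
 \]
 If either sine were nonzero, then the two sines would have equal signs by the
 case $k=2$ and opposite signs by the case $k=3$. So both vanish. All four
 angles lie in $(0,\pi)$, and therefore $\theta_L=\alpha$ and $\theta_R=\beta$.
\end{proof}

\end{document}
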